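\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\lmax}{\ell_{\max}}

\begin{document}
\title{Exact minimax rates for the diffusion coefficient\\ under additive error measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the recovery, in $L^p$-loss, of the possibly stochastic squared diffusion coefficient of a semimartingale from $n$ noisy high-frequency observations. Over Besov balls $\cB^s_{\pi,\infty}$, Hoffmann, Munk and Schmidt-Hieber obtained an upper bound for $s>1/\pi$ and showed it to be optimal up to logarithmic factors for $s-1/\pi>(1+\sqrt5)/4$.

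We determine the minimax rate up to constants for all $1\le p\le\infty$ and $s>(1/\pi-1/p)_+$. This is the whole range in which uniformly consistent estimation is possible, and the rate is attained adaptively. For $s<1/\pi$ the volatility may be unbounded, and a new zone appears, with rate $(\log n/n)^{(s-1/\pi+1/p)/(2+s-1/\pi)}$. In this zone stochastic volatility is strictly harder to estimate than deterministic volatility, for which the logarithm disappears.
\end{abstract}

\section{Introduction}
Suppose that a continuous It\^o semimartingale is recorded with errors on a regular grid:
\begin{equation}\label{model}
Z_i=X_{i/n}+\epsilon_i,\quad i=1,\dots,n,\qquad X_t=X_0+\int_0^tb_u\,du+\int_0^t\sigma_u\,dW_u.
\end{equation}
The aim is to recover the path $f=(\sigma_t^2)_{t\in[0,1]}$ as $n\to\infty$. This path may be random, and it may depend on the Brownian motion $W$. In finance, $X$ is a latent log-price, $\epsilon$ is microstructure noise, and the dependence of $\sigma$ on $W$ is known as leverage.

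\subsection{Recovering the volatility path from noisy data: earlier work}
\subsubsection*{The microstructure noise model}
Gloter and Jacod \cite{GJ} found that the noise lowers the parametric rate to $n^{-1/4}$. For integrated volatility this rate is reached, among other methods, by pre-averaging \cite{PV,JLMPV}. For a deterministic path, Munk and Schmidt-Hieber gave a Fourier estimator \cite{MS1} and an $L^2$ lower bound for H\"older exponents above $1/2$ \cite{MS2}. Rei\ss\ \cite{Rei} proved asymptotic equivalence with a Gaussian shift experiment for exponents above $(1+\sqrt5)/4$.

The work closest to ours is that of Hoffmann, Munk and Schmidt-Hieber \cite{HMS}. They allow stochastic volatility and show that wavelet thresholding of pre-averaged data adapts to Besov balls with $s>1/\pi$, up to logarithmic factors. Their lower bound uses \cite{Rei} and needs $s-1/\pi>(1+\sqrt5)/4$. Later papers address practical calibration \cite{SSM}, jumps \cite{Bull} and pointwise limit theory \cite{FW}. To our knowledge, neither the logarithmic gap nor the restrictions on $s$ in \cite{HMS} have been removed.

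\subsubsection*{Related nonparametric problems}
The dense and sparse zones of $L^p$-estimation over Besov balls are classical \cite{DJKP}. For adaptation without logarithmic loss in Gaussian white noise, and for the boundary between the zones, see \cite{Jud,LMS,Lep}. In density estimation, unboundedness of the target is known to change the rates when $s\le1/\pi$; see Birg\'e \cite{Bir}, Goldenshluger and Lepski \cite{GL14} and Sart \cite{Sart}.

\subsection{Our results}
Theorems \ref{upper} and \ref{lower} give matching bounds, logarithms included, for all $s>(1/\pi-1/p)_+$. For $s>1/\pi$ they remove the logarithmic gap in \cite{HMS} and the restriction in its lower bound. For $s\le1/\pi$ they give new rates.

The new exponent has a simple explanation. An interval of length $h$ on which $f$ is of size $F$ carries about $h\sqrt{nF}$ effective observations. If $\gamma=s-1/\pi<0$, the ball contains spikes of width $h$ and height $h^\gamma$. They cease to be resolvable when $nh^{2+\gamma}\approx1$, and their $L^p$-norm is $h^{\gamma+1/p}$. A deterministic spike reveals its position by moving the price. A stochastic spike can end when the price returns to its starting level, and so stay hidden until $nh^{2+\gamma}\approx\log n$. Theorem \ref{determ} shows that this difference is real.

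The estimator is built in two steps.
\begin{enumerate}
\item On each dyadic interval we fit polynomials to clipped products of pre-averaged increments. We use many block lengths, since the right one depends on the local size of $f$.
\item We select a partition, with a block length on each piece, by penalised pairwise comparison.
\end{enumerate}
Selection by comparison follows Goldenshluger and Lepski \cite{GL11}, and piecewise polynomials were used for unbounded densities in \cite{Sart}. Penalties that count configurations come from model selection \cite{BM}, and the bisection used in the analysis goes back to Birman and Solomjak \cite{BS}.

Section \ref{main} contains the assumptions and the main statements. Section \ref{constr} defines the estimator and reduces the upper bound to two intermediate theorems. The remaining proofs are in Section \ref{proofs}.

\section{Main results}\label{main}
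\subsection{The observation model}
We work on a filtered space $(\Omega,\cF,(\cF_t),\PP)$ satisfying the usual conditions. The model may depend on $n$, but the constants $c_r$ below do not.

\begin{assumption}\label{A1}
$W$ is an $(\cF_t)$-Brownian motion, $\sigma$ and $b$ are progressively measurable, $\int_0^1\sigma_t^2dt<\infty$ almost surely, and $\E\int_0^1|b_t|^rdt\le c_r$ for every $r\ge1$.
\end{assumption}

\begin{assumption}\label{A2}
Each $\epsilon_i$ is $\cF_{i/n}$-measurable, with $\E[\epsilon_i|\cF_{(i/n)-}]=0$, $\E[\epsilon_i^2|\cF_{(i/n)-}]\le1$ and $\E|\epsilon_i|^r\le c_r$ for every $r\ge1$.
\end{assumption}

\subsubsection*{Comments on the assumptions}
The volatility may vanish, jump, and react to the past of both the price and the noise. Any known bound on the noise variance can be turned into $1$ by rescaling. In particular, Assumption \ref{A2} covers the errors $a(i/n,X_{i/n})\eta_i$ of \cite{HMS}, with $a$ bounded and independent $\eta_i$ having uniformly bounded moments. The moment condition on $b$ replaces the change of measure used there; see Remark \ref{girs}.

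\subsection{Risk and function classes}
Write $\|\cdot\|_p$ for the norm of $L^p([0,1])$. For $s>0$, $\pi\in(0,\infty]$ and $\varrho>0$, let
\[
\cB=\cB^s_{\pi,\infty}(\varrho)=\Big\{f\ge0:\ \|f\|_\pi+\sup_{t>0}t^{-s}\omega_{\lfloor s\rfloor+1}(f,t)_\pi\le\varrho\Big\},
\]
where $\omega_r$ is the modulus of smoothness of order $r$. Throughout,
\begin{equation}\label{range}
1\le p\le\infty,\qquad s>(1/\pi-1/p)_+ .
\end{equation}
In this range the definition is equivalent to the one by sufficiently regular wavelets \cite{Coh}. As in \cite{HMS}, the risk of an estimator $\widehat f$ is $\E[\|\widehat f-f\|_p\I_{\{f\in\cB\}}]$.

\subsection{Exact estimation error bounds}
Put $m=\sqrt n$, $\gamma=s-1/\pi$ and
\[
\alpha=\frac s{2s+1},\qquad
\alpha_*=\begin{cases}\dfrac{\gamma+1/p}{1+2\gamma}&\gamma\ge0,\\[2ex]\dfrac{\gamma+1/p}{1+\gamma/2}&\gamma<0,\end{cases}\qquad
L=\begin{cases}\log n&\gamma>0,\\(\log n)^{5/2}&\gamma=0,\\(\log n)^{1/2}&\gamma<0.\end{cases}
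\]
The rate is
\begin{equation}\label{rate}
v_n=\begin{cases}
m^{-\alpha}&\text{if }\alpha<\alpha_*,\\
(L/m)^{\alpha_*}&\text{if }\alpha>\alpha_*,\\
(L/m)^{\alpha}(\log n)^{1/p}&\text{if }\alpha=\alpha_*\text{ and }\gamma\ge0,\\
m^{-\alpha}(\log n)^{1/p}&\text{if }\alpha=\alpha_*\text{ and }\gamma<0.
\end{cases}
\end{equation}
We call $\{\alpha<\alpha_*\}$ the \emph{dense zone} and $\{\gamma<0,\ \alpha>\alpha_*\}$ the \emph{spike zone}.

\begin{theorem}\label{upper}
Let $R\ge4$ be a power of two. The estimator $\widehat f$ of Section \ref{constr} depends only on $n$, $p$ and $R$. For all $\varrho>0$ and all $(s,\pi)$ satisfying \eqref{range} and $1/R+(1/\pi-1)_+<s<R$,
\[
\limsup_{n\to\infty}v_n^{-1}\sup\E\big[\|\widehat f-f\|_p\I_{\{f\in\cB\}}\big]<\infty,
\]
where the supremum runs over all models satisfying Assumptions \ref{A1} and \ref{A2}.
\end{theorem}

Every pair $(s,\pi)$ satisfying \eqref{range} is covered once $R$ is large enough. The parameter $R$ plays the part of the regularity of a wavelet basis. For the next two theorems, let $b=0$ and let the $\epsilon_i$ be independent standard Gaussian variables, independent of $(\sigma,W)$.

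\begin{theorem}\label{lower}
Assume \eqref{range}. There is $c>0$ such that, for every large $n$, there is an adapted c\`adl\`ag volatility with $f\in\cB$ and $f\ge c$ almost surely, for which $\inf_{\widehat f}\E\|\widehat f-f\|_p\ge cv_n$.
\end{theorem}

\begin{theorem}\label{determ}
Assume \eqref{range}, and let the supremum run over deterministic $f\in\cB$. Then
\[
\inf_{\widehat f}\sup_{f\in\cB}\E\|\widehat f-f\|_p\asymp\begin{cases}m^{-\alpha_*}&\text{in the spike zone,}\\v_n&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{remark}
For $\gamma>0$, the exponent $\min(\alpha,\alpha_*)$ is that of \cite{HMS}. It does not extend to $\gamma<0$. For $p=2$, $\pi=1$ and $s=3/4$, their formula would give $n^{-3/20}$. The true rates are $(\log n/n)^{1/7}$ for stochastic and $n^{-1/7}$ for deterministic volatility.
\end{remark}

\begin{remark}\label{sharp}
If $0<s\le1/\pi-1/p$, the minimax risk does not tend to zero (Section \ref{proof lower}). So \eqref{range} cannot be relaxed.
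\end{remark}

\begin{remark}
We make no claim about computational efficiency. The estimator used for Theorem \ref{determ} in the spike zone depends on $\cB$, and we do not prove adaptivity for it.
\end{remark}

\section{Pre-averaging and selection of a partition}\label{constr}
From now on $n$ is large. Dyadic intervals of level $j$ are the sets $(k2^{-j},(k+1)2^{-j}]\subset[0,1]$. We write $f_J$ for the mean of $f$ on $J$ and $\|\cdot\|_J$ for the supremum norm on $J$. All polynomials have degree less than $R$, and $\Pi_J$ is the $L^2(J)$-projection onto them. Set
\[
j_0=\Big\lceil\frac{\log_2n}{20R}\Big\rceil,\qquad\lmax=\Big\lfloor\frac{R\log_2n}{R+1}\Big\rfloor,\qquad G_\ell=\frac{4^\ell}n .
\]

\subsection{Local estimators}
Let $I$ be a dyadic interval of level $\ell\le\lmax$, called a \emph{block}. Average the $Z_i$ with $i$ even and $i/n$ in the right half of $I$, subtract the corresponding average for the left half, and multiply by $|I|^{-1/2}$. Call the result $A_I$, and define $A_I'$ in the same way with odd indices.

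The signal parts of $A_I$ and $A_I'$ are $\int g_I\,dX$ and $\int g_I'\,dX$, where $g_I,g_I'$ are deterministic, tent-shaped and lie between $0$ and $|I|^{-1/2}\I_I$. We have $a_I:=\int g_Ig_I'\to1/3$ uniformly, so $\phi_I=g_Ig_I'/a_I$ is a probability density on $I$ bounded by $4/|I|$. The two noise parts are uncorrelated, so the product $A_IA_I'$ needs no bias correction.

A \emph{cell} is a triple $\nu=(J,\ell,\iota)$. Here $J$ is dyadic of level $j\ge j_0$, $\ell\le\lmax$ is a block level, and $\iota\in\{1,2\}$ is the \emph{type}. With $M=2^{\ell-j}$, we define $F=F_\nu$ and require the following:
\begin{equation}\label{types}
\begin{array}{llll}
\text{type 1:}&F=G_\ell,&F\ge1,&M\ge\log^2n,\\
\text{type 2:}&F=G_\ell\log n,&F\ge\log^4n,&M\ge2R.
\end{array}
\end{equation}
The cell is designed for a volatility of size at most $F$. Type 2 is needed only near the highest spikes.

Let $T=\kappa_1F\log M$, with $\kappa_1$ a large absolute constant, and let $[x]$ be the projection of $x$ onto $[-\sqrt T,\sqrt T]$. For the $M$ blocks $I\subset J$ of level $\ell$, put $Q_I=[A_I][A_I']/a_I$. Cut $J$ into $2R$ equal parts and let $J_1,\dots,J_R$ be every second one. Let $S_r$ and $\Phi_r$ be the averages of $Q_I$ and $\phi_I$ over $I\subset J_r$.

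For a polynomial $P$, the numbers $\int\Phi_rP$ are values of $P$ at $R$ points that are $|J|/(2R)$ apart. Lagrange interpolation gives
\begin{equation}\label{lagr}
\|P\|_J\le C(R)\max_r\Big|\int\Phi_rP\Big|.
\end{equation}
Hence there is a unique polynomial $\widehat f_\nu$ with $\int\Phi_r\widehat f_\nu=S_r$ for $r=1,\dots,R$. We measure the evidence that $F$ is too small by
\[
x_\nu=\max_{\nu'}\big(\|\widehat f_{\nu'}\|_J-F_{\nu'}\big)_+,
\]
where $\nu'$ runs over the cells $(J,\ell',\iota)$ with $\ell\le\ell'\le\lmax$.

\subsection{The selection rule}
Let $p<\infty$. For a nonempty set $\cJ$ of intervals of level $j$, let $k_i(\cJ)$ be the number of intervals of level $i\le j$ that contain a member of $\cJ$. Define
\[
H_1(\cJ)=\sum_{k=1}^{|\cJ|}\Big(\frac{\log n}k+\sum_{i=0}^j\min\Big\{1,\frac{k_i(\cJ)}k\Big\}\Big)^{p/2},\qquad
H_2(\cJ)=|\cJ|\big(\log M\,\log^{21}(e|\cJ|)\big)^p,
\]
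and $H_\iota(\emptyset)=0$. Note that $|\cJ|\le H_1(\cJ)\le C(p)|\cJ|\log^{p/2}n$.

A \emph{labelled partition} $\cP$ is a family of cells whose intervals partition $(0,1]$. Let $\cJ_{j\ell\iota}$ be the set of its intervals of level $j$ with label $(\ell,\iota)$. Put $\widehat f_\cP=\sum_{\nu\in\cP}\widehat f_\nu\I_J$ and
\[
V(\cP)=\sum_{j,\ell,\iota}2^{-j}\Big(\frac F{\sqrt M}\Big)^pH_\iota(\cJ_{j\ell\iota}),\qquad
\pen(\cP)=\kappa_2\Big(V(\cP)+\sum_{\nu\in\cP}|J|x_\nu^p\Big),
\]
where $\kappa_2$ is large and depends only on $R$ and $p$. Let $D(\cP',\cP)$ be the union of the intervals of $\cP'$ that are contained in an interval of $\cP$. Our estimator is $\widehat f=\widehat f_{\widehat\cP}$, where $\widehat\cP$ is the first minimiser, in some fixed order, of
\begin{equation}\label{crit}
\crit(\cP)=\pen(\cP)+\max_{\cP'}\Big\{\int_{D(\cP',\cP)}|\widehat f_{\cP'}-\widehat f_\cP|^p-\pen(\cP')\Big\}.
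\end{equation}
For $p=\infty$ we use type 1 only, take $\pen(\cP)=\kappa_2\max_{\nu\in\cP}(F\sqrt{\log n/M}+x_\nu)$, and replace the integral by the supremum of $|\widehat f_{\cP'}-\widehat f_\cP|$ over $D(\cP',\cP)$.

\subsection{Convergence rates}
When $\gamma<0$ we write $\beta=-\gamma$. Then $0<p\alpha_*<1$, and
\begin{equation}\label{zone}
\alpha\le\alpha_*\iff(2s+1)/p\ge1/\pi+3s\beta/2 .
\end{equation}
For $p<\infty$ it suffices to treat three cases:
\begin{enumerate}
\item[(a)] $\gamma\ge0$ and $p\ge\pi(2s+1)$, that is, $\alpha\ge\alpha_*$;
\item[(b)] $\gamma>0$ and $p/(2s+1)<\pi\le p$;
\item[(c)] $0<\beta<1-1/R$, \ $p/(2s+1)<\pi\le p$ and $\alpha_*<1/2$.
\end{enumerate}
Indeed, we may embed $\cB$ into another ball with the same $v_n$. In the dense zone we lower $\pi$, first to $\min(\pi,p)$, and then slightly if $\gamma=0$. If $\gamma<0$ and $\alpha_*\ge1/2$, we lower it until $\alpha_*$ is just below $1/2$, which leaves $\beta<3/4$. In the spike zone we raise $\pi$ with $\gamma$ fixed (Sobolev embedding) until we are close to the boundary $\alpha=\alpha_*$. There $\pi>p/(2s+1)$ by \eqref{zone}.

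The symbols $\lesssim$ and $\asymp$ hide constants depending on $R,p,s,\pi,\varrho$ and $(c_r)$ only. Call $\cP$ \emph{adequate} for $f$ if $\|\Pi_Jf\|_J\le\min(F_\nu/2,G_{\lmax})$ for all $\nu\in\cP$. Put $\Pi_\cP f=\sum_{\nu\in\cP}(\Pi_Jf)\I_J$.

\begin{theorem}[Oracle inequality]\label{oracle}
Let Assumptions \ref{A1} and \ref{A2} hold. There are an event $\Omega_n$ with $\PP[\Omega_n^c]\lesssim n^{-3p}$ and a variable $\cR\ge0$ such that, on $\Omega_n\cap\{f\in\cB\}$, every adequate $\cP$ satisfies
\[
\|\widehat f-f\|_p^p\lesssim\|f-\Pi_\cP f\|_p^p+V(\cP)+\cR .
\]
In cases (a) and (b), $\cR=0$ on $\Omega_n$. In case (c), $\E\cR\lesssim(\sqrt{\log n}/m)^{p\alpha_*}$.
\end{theorem}

\begin{theorem}[Approximation bound]\label{approx}
In cases (a)--(c), every $f\in\cB$ has an adequate $\cP$ with $\|f-\Pi_\cP f\|_p^p+V(\cP)\lesssim v_n^p$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{upper}]
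Let $p<\infty$. In case (c), $\E\cR\lesssim v_n^p$ because $p\alpha_*<1$. By \eqref{lagr}, $\|\widehat f\|_\infty\lesssim n^2$, and $\|f\|_p\lesssim1$ on $\cB$. So $\Omega_n^c$ contributes $O(n^{-p})$, and the two theorems give $\E[\|\widehat f-f\|_p^p\I_{\{f\in\cB\}}]\lesssim v_n^p$. The case $p=\infty$ is treated at the end of Section \ref{proof oracle}.
\end{proof}

\begin{remark}\label{girs}
The probability $n^{-3p}$ can be replaced by any negative power of $n$ by increasing $\kappa_2$. For $\gamma>0$ we have $\cR=0$ on $\Omega_n$. By H\"older's inequality, Theorem \ref{upper} then survives any change of measure whose density is bounded in $L^\rho$ for a given $\rho>1$. This is the way the drift is handled in \cite{HMS}.
\end{remark}

\section{Proofs}\label{proofs}
\subsection{Preliminaries: local approximation in Besov balls}
Let $d_J=|J|^{-1/p}\|f-\Pi_Jf\|_{L^p(J)}$.

\begin{lemma}\label{besov}
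Let $f\in\cB$ and $\pi\le p$.
\begin{enumerate}
\item[(i)] The $\ell^\pi$-norm of $(d_J)$ over the intervals of level $j$ is $\lesssim2^{-j\gamma}$. Moreover, $f_J\lesssim1$ if $\gamma>0$, $f_J\lesssim1+j$ if $\gamma=0$, and $f_J\lesssim2^{j\beta}$ if $\gamma<0$.
\item[(ii)] Let $\gamma<0$ and fix $\vartheta\in(\beta\pi,1)$, which is possible since $\beta\pi=1-s\pi$. For $x>0$, let $\cJ$ be the set of $J$ of level $j$ with $f_J>x$, and let $K=2^jx^{-1/\beta}$. Then $|\cJ|\lesssim K$ and
\begin{equation}\label{profile}
k_i(\cJ)\lesssim K^\vartheta+K2^{i-j},\qquad i\le j.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $P_J$ be a best polynomial approximation of $f$ in $L^\pi(J)$. By Whitney's inequality \cite{DP}, the $\ell^\pi$-norm of the errors $\|f-P_J\|_{L^\pi(J)}$ at level $j$ is $\lesssim\omega_R(f,2^{-j})_\pi\lesssim2^{-js}$. Let $J^+$ be the parent of $J$ and $y_J=\|P_J-P_{J^+}\|_J$. By equivalence of norms on polynomials, $(y_J)$ has $\ell^\pi$-norm $\lesssim2^{-j\gamma}$ at level $j$. Telescoping and $\pi\le p$ give
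\[
\|f-P_J\|_{L^p(J)}\le\sum_{i>j}2^{-i/p}\big\|(y_I)_{I\subset J,\,|I|=2^{-i}}\big\|_{\ell^\pi}.
\]
Take the $\ell^\pi$-(quasi)norm in $J$. The series is geometric since $\gamma+1/p>0$, and $\Pi_J$ is bounded on $L^p(J)$. This proves the first claim. Since $f_J\le\|\Pi_Jf\|_J$ and $\|\Pi_Jf-\Pi_{J^+}f\|_J\lesssim d_{J^+}$, we get
\begin{equation}\label{chain}
f_J\lesssim1+\sum_{J'\supsetneq J}d_{J'},
\end{equation}
which proves the second.

(ii) For $x\lesssim1$ the claim is trivial. Otherwise choose $j_x$ with $2^{j_x}\asymp x^{1/\beta}$ such that the constant and the levels below $j_x$ contribute at most $x/2$ to the bound \eqref{chain}. Each $J\in\cJ$ then has an ancestor $J'$, of some level $j'\in[j_x,j)$, with $d_{J'}\gtrsim x2^{-(\vartheta/\pi-\beta)(j'-j_x)}$. By (i) there are $\lesssim2^{\vartheta(j'-j_x)}$ such intervals at level $j'$. Each adds at most $1+2^{i-j'}$ to $k_i$. Summing over $j'$ gives \eqref{profile}. Finally $K\gtrsim1$ if $\cJ\ne\emptyset$, so $i=j$ gives $|\cJ|\lesssim K$.
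\end{proof}

\subsection{Proof of Theorem \ref{oracle}}\label{proof oracle}
In this subsection $C$ and $c$ depend only on $R$ and $p$. We use two standard moment inequalities, for $q\ge2$. A continuous local martingale $Y$ starting at zero satisfies $\|Y\|_{L^q(\PP)}\le C\sqrt q\,\|\langle Y\rangle^{1/2}\|_{L^q(\PP)}$ \cite{BY}. Martingale differences $D_1,\dots,D_M$ satisfy $\E|\sum D_i|^q\le(Cq)^qM^{q/2-1}\sum\E|D_i|^q$, by Burkholder's inequality \cite[Theorem 2.10]{HH} and Jensen's.

\subsubsection*{Preliminaries: localisation and truncation}
On $\{f\in\cB\}$, Lemma \ref{besov} gives, for all $j$ and $x$,
\begin{equation}\label{loc}
\max_{|J|=2^{-j}}f_J\lesssim1+j\quad(\gamma\ge0),\qquad
\#\{|J|=2^{-j}:f_J>x\}\lesssim2^jx^{-1/\beta}\quad(\gamma<0).
\end{equation}
The times $t$ for which $f\I_{[0,t]}$ satisfies \eqref{loc}, with the same constants, form an interval $[0,\tau]$, and $\tau$ is a stopping time. Replacing $\sigma$ by $\sigma\I_{[0,\tau]}$ changes nothing on $\{f\in\cB\}$. So we assume that \eqref{loc} holds almost surely.

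Let $\delta=1/(40R)$, and let $\epsilon_i^0$ be $\epsilon_i\I_{\{|\epsilon_i|\le n^\delta\}}$ minus its conditional mean given $\cF_{(i/n)-}$. By Markov's inequality, the event
\[
\Omega^0=\Big\{\max_i|\epsilon_i-\epsilon_i^0|\le n^{-3},\ \int_0^1b_t^4dt\le n^\delta\Big\}
\]
fails with probability smaller than any power of $n$.

Fix a cell and one of its blocks $I$. Let $\E_I$ be the conditional expectation at the left endpoint of $I$. Put $A^0=Y+\eta$, where $Y=\int g_I\sigma\,dW$ and $\eta$ is the noise part of $A_I$ computed from $(\epsilon_i^0)$. Define $A'^0=Y'+\eta'$ likewise, and $Q_I^0=[A^0][A'^0]/a_I$.

The weights in $\eta$ are at most $C(G_\ell/(n|I|))^{1/2}$, and $n|I|\ge n^{1/(R+1)}$. Using $e^x\le1+x+x^2$ for $|x|\le1$, we get
\begin{equation}\label{mgf}
\E_Ie^{\lambda\eta}\le e^{C\lambda^2G_\ell}\qquad\text{for }|\lambda|\sqrt{G_\ell}\le n^\delta,
\end{equation}
and the same for $\eta'$. On $\Omega^0$ we have $|J|^{-1/2}\int_J|b|\le2^{-j_0/4}n^{\delta/4}\le n^{-\delta/4}$, and therefore
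\begin{equation}\label{drift}
\frac1M\sum_{I\subset J}|Q_I-Q_I^0|\le C\sqrt T\Big(\frac1{\sqrt{M|J|}}\int_J|b|+n^{-2}\Big)\le\frac F{\sqrt M}.
\end{equation}

\subsubsection*{Preliminaries: estimates for one cell}
Let $\tau_x$ be the first time $t\in I$ at which $|I|^{-1}\int_{I\cap[0,t]}f$ reaches $x$, or the right endpoint of $I$ if there is none. Set
\[
\theta_I=\int_0^{\tau_{16F}}\phi_If,\qquad e_I=\min(f_I,T)\I_{\{f_I>16F\}},\qquad h_I^\pm=\pm(Q_I^0-\theta_I)-C_1e_I.
\]

\begin{lemma}\label{block}
If the absolute constants $\kappa_1$ and $C_1$ are large enough, then $\E_Ih_I^\pm\le CF/M$, and
\[
\E_I\exp(\lambda h_I^\pm)\le\exp(C\lambda F/M+C\lambda^2F^2)\qquad\text{for }0\le\lambda\le c/T .
\]
\end{lemma}

\begin{proof}
Let $A^\circ$ and $A^\bullet$ be $A^0$ with the stochastic integral stopped at $\tau_{16F}$ and $\tau_T$ respectively, and similarly with primes. Put
\[
U=|A^\circ|\vee|A'^\circ|,\qquad U'=|A^\bullet-A^\circ|\vee|A'^\bullet-A'^\circ|.
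\]
It\^o's isometry gives $\E_IU'^2\le2\E_Ie_I$. The bracket up to $\tau_{16F}$ is at most $16F$, and $G_\ell\le F$. With \eqref{mgf}, this gives $\E_IU^4\le CF^2$ and $\E_I\I_{\{U>\sqrt T/2\}}\le CM^{-2}$ for $\kappa_1$ large. Hence $\E_I[U^2\I_{\{U>\sqrt T/2\}}]\le CF/M$.

The variables $\eta$ and $\eta'$ are orthogonal to each other and to square integrable continuous martingales. So $\E_I[A^\bullet A'^\bullet]/a_I=\E_I\int_0^{\tau_T}\phi_If$, which differs from $\E_I\theta_I$ by at most $4\E_Ie_I$. We have $A^0=A^\bullet$ and $A'^0=A'^\bullet$ unless $f_I>T$, in which case $e_I=T$. Therefore
\begin{align*}
|a_IQ_I^0-A^\bullet A'^\bullet|&\le2e_I+4U^2\I_{\{U>\sqrt T/2\}}+4U'^2,\\
|a_IQ_I^0|&\le e_I+2U^2+\min(T,2U'^2).
\end{align*}
The first line gives $|\E_I(Q_I^0-\theta_I)|\le CF/M+C\E_Ie_I$, with an absolute constant. For $C_1$ large, $\E_Ih_I^\pm\le CF/M-\E_Ie_I$ follows. The second line gives $\E_I(h_I^\pm)^2\le CF^2+CT\E_Ie_I$, and $|h_I^\pm|\le CT$. Apply $e^x\le1+x+x^2$. For $\lambda\le c/T$, the terms in $\E_Ie_I$ have a nonpositive sum.
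\end{proof}

For a cell $\nu$, with $\nu'$ as in the definition of $x_\nu$, set
\[
\xi_\nu=\frac1{F\sqrt M}\max_{r,\pm}\Big(\sum_{I\subset J_r}h_I^\pm\Big)_+,\quad
\Xi_\nu=C_2\frac{F(1+\xi_\nu)}{\sqrt M},\quad
r_\nu=\Xi_\nu\vee\max_{\nu'}\Xi_{\nu'}\I_{\{\Xi_{\nu'}>F_{\nu'}/2\}}.
\]

\begin{lemma}\label{cell}
Let $C_2=C_2(R)$ be large. On $\Omega^0$, for every cell $\nu$ and every polynomial $P$ with $\|P\|_J\le G_{\lmax}$,
\[
\|\widehat f_\nu-P\|_J\le C\big(|f-P|_J+r_\nu+x_\nu\big),
\]
where $|f-P|_J$ is the mean of $|f-P|$ on $J$. If moreover $\|P\|_J\le F_\nu/2$, then $x_\nu\le C|f-P|_J+r_\nu$.
\end{lemma}

\begin{proof}
Suppose first that $\|P\|_J\le8F$. Then $f_I\I_{\{f_I>16F\}}\le2|f-P|_I$, so $e_I+|\theta_I-\int\phi_IP|\le C|f-P|_I$. With \eqref{drift} and \eqref{lagr}, this yields
\begin{equation}\label{basic}
\|\widehat f_\nu-P\|_J\le C|f-P|_J+\Xi_\nu .
\end{equation}
If $\|P\|_J>8F$, choose $\nu'$ with $2F_{\nu'}<\|P\|_J\le8F_{\nu'}$. Apply \eqref{basic} to $\nu'$ and use $\Xi_{\nu'}\le F_{\nu'}/2+r_\nu$:
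\[
\|P\|_J\le\tfrac32F_{\nu'}+x_\nu+r_\nu+C|f-P|_J .
\]
Hence $\|P\|_J\le C(x_\nu+r_\nu+|f-P|_J)$. The first claim follows because $\|\widehat f_\nu\|_J\le F+x_\nu\le\|P\|_J+x_\nu$. For the second, \eqref{basic} applies to every $\nu'$ and gives $\|\widehat f_{\nu'}\|_J\le F_{\nu'}+r_\nu+C|f-P|_J$.
\end{proof}

\subsubsection*{Preliminaries: uniform bounds over partitions}
\begin{lemma}\label{unif}
There are $\Omega_n\subset\Omega^0$ and $\cR$ as in Theorem \ref{oracle} such that, on $\Omega_n$, every labelled partition satisfies $\sum_{\nu\in\cP}|J|r_\nu^p\le CV(\cP)+\cR$.
\end{lemma}

\begin{proof}
$\bullet$ \textbf{Type 1.} Apply Lemma \ref{block} with $\lambda=cx/(F\sqrt M)$. Conditionally on the past of $J$, the event $\xi_\nu>x$ has probability at most $Ce^{-cx^2}$ for $x\le c\sqrt M/\log M$. This range includes $x=\log^{3/4}n$. So, outside an event of probability smaller than any power of $n$, all type 1 cells have $\xi_\nu\le\log^{3/4}n$. Then $\Xi_{\nu}\le F_\nu/2$ for all of them, and $r_\nu=\Xi_\nu$.

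Put $\tilde\xi_\nu=\min(\xi_\nu,\log^{3/4}n)$. For $c$ small, $\exp(c\tilde\xi_\nu^2)$ has conditional mean at most $2$. Fix $(j,\ell)$ and a set $\cJ$ of level $j$. Successive conditioning gives $\E\exp(c\sum_{J\in\cJ}\tilde\xi_\nu^2)\le2^{|\cJ|}$.

The set $\cJ$ is determined by its tree of ancestors, which has $\mathfrak t=\sum_ik_i(\cJ)\ge|\cJ|$ nodes. There are at most $4^{\mathfrak t}$ such trees, and $\sum_{\mathfrak t\ge1}(8e^{-3})^{\mathfrak t}<1$. By Markov's inequality and a union bound, with probability $1-O(n^{-3p})$,
\begin{equation}\label{tree}
\sum_{J\in\cJ}\xi_\nu^2\le C\Big(\log n+\sum_{i\le j}k_i(\cJ)\Big)\qquad\text{for all }j,\ell,\cJ .
\end{equation}
Apply this to the subset formed by the $k$ largest $\xi_\nu$. It bounds the square of the $k$-th largest by $C$ times the $k$-th bracket in $H_1(\cJ)$. Hence $\sum_{J\in\cJ}r_\nu^p\le C(F/\sqrt M)^pH_1(\cJ)$.

\smallskip\noindent$\bullet$ \textbf{Type 2.} Write $h_I^\pm=h_I'+h_I''$, where $h_I''=\pm(Q_I^0-[Y][Y']/a_I)$. Then $|h_I''|\le4\sqrt T(|\eta|+|\eta'|)$. By symmetrisation and \eqref{mgf},
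\[
\E_Ie^{\lambda(h_I''-\E_Ih_I'')}\le\E_I\cosh(2\lambda h_I'')\le e^{C\lambda^2TG_\ell}\qquad\text{for }|\lambda|\sqrt{TG_\ell}\le cn^\delta .
\]
Recall that $G_\ell\log n=F$. With probability $1-O(n^{-3p})$, all the sums $\sum_{I\subset J_r}(h_I''-\E_Ih_I'')$ are therefore at most $C\sqrt{MTF}$ in absolute value. Since $\E_Ih_I^\pm\le CF/M$, it follows that
\[
\xi_\nu\le C(1+\chi_{j\ell})\log M,\qquad\text{where }\chi_{j\ell}=\frac1{T\sqrt M}\max_{J,r,\pm}\Big|\sum_{I\subset J_r}(h_I'-\E_Ih_I')\Big|
\]
and $J$ runs over level $j$. Let $\zeta=\zeta_{j\ell}=\max_{\ell'\ge\ell}\chi_{j\ell'}$. If $\Xi_{\nu'}>F_{\nu'}/2$, the number $M'$ of blocks of $\nu'$ satisfies $M'\le C(1+\zeta)^3$. In that case $\Xi_{\nu'}\le CF(M'/M)^2(1+\zeta)$. Thus
\begin{equation}\label{r2}
r_\nu\le C\frac{F\log M}{\sqrt M}(1+\zeta)^7 .
\end{equation}
For a set $\cJ$, either $\zeta\le\log^3(e|\cJ|)$, or else $\zeta>1$ and $|\cJ|\le\exp(\zeta^{1/3})$. The first alternative is covered by $H_2(\cJ)$. So the asserted inequality holds with
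\[
\cR=C\sum_{j,\ell}2^{-j}\Big(\frac{F\log M}{\sqrt M}\Big)^p\exp(2\zeta_{j\ell}^{1/3})\I_{\{\zeta_{j\ell}>1\}} .
\]

It remains to bound $\cR$. Stopping at $\tau_T$ and using the first moment inequality, we get $\E|h_I'|^q\le(Cq)^q\E\min(f_I,T)^q$. The second then gives
\begin{equation}\label{chi}
\E\chi_{j\ell}^q\le(Cq^2)^qM^{-1}\,\E\sum_{|I|=2^{-\ell}}\min(1,f_I/F)^q .
\end{equation}
If $\gamma\ge0$, then $f_I/F\lesssim\log^{-3}n$ by \eqref{loc}. With $q=\log n$, the $L^q(\PP)$-norm of $\chi_{j\ell}$ is $\lesssim1/\log n$. So we may include the event that all $\zeta_{j\ell}\le1$ in $\Omega_n$, and then $\cR=0$ there.

If $\gamma<0$, put $K=2^jF^{-1/\beta}$, which decreases geometrically in $\ell$. By \eqref{loc} and \eqref{chi}, $\E\zeta^q\lesssim(Cq^2)^qK$ for all $q\ge2/\beta$. Hence $\PP[\zeta>x]\lesssim Ke^{-c\sqrt x}$ for $x\ge1$. Every fixed positive power of $\exp(2\zeta^{1/3})\I_{\{\zeta>1\}}$ thus has mean $\lesssim K$. By Jensen's inequality the variable itself has mean $\lesssim\min(K,K^{(1-p\alpha_*)/2})$.

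Put $m_1=m$ and $m_2=m/\sqrt{\log n}$, so that $2^\ell=m_\iota\sqrt F$. For either type,
\begin{equation}\label{ident}
KM=m_\iota F^{1/2-1/\beta},\qquad2^{-j}F^pK=F^{p-1/\beta}=(KM/m_\iota)^{p\alpha_*}.
\end{equation}
Consequently
\[
\E\cR\lesssim m_2^{-p\alpha_*}\sum_{j,\ell}M^{p(\alpha_*-1/2)}(\log M)^p\min\big(K^{p\alpha_*},K^{(p\alpha_*-1)/2}\big)\lesssim m_2^{-p\alpha_*}.
\]
Here we summed first over $\ell$ with $M$ fixed, along which $K$ is geometric, and then over dyadic $M$, using $\alpha_*<1/2$.
\end{proof}

\subsubsection*{Completion of the proof of Theorem \ref{oracle}}
The sets $D(\widehat\cP,\cP)$ and $D(\cP,\widehat\cP)$ cover $(0,1]$. Adding the two bounds provided by \eqref{crit}, the penalties cancel and
\[
\|\widehat f-\widehat f_\cP\|_p^p\le\crit(\cP)+\crit(\widehat\cP)\le2\crit(\cP).
\]
Let $\cP$ be adequate and $g=\Pi_\cP f$. For any $\cP'$, the function $g$ is a polynomial on each interval of $\cP'$ that forms part of $D(\cP',\cP)$. By Lemmas \ref{cell} and \ref{unif} and Jensen's inequality, for $\kappa_2$ large,
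\[
\int_{D(\cP',\cP)}|\widehat f_{\cP'}-g|^p\le C\|f-g\|_p^p+C\cR+2^{-p}\pen(\cP').
\]
This holds also for $\cP'=\cP$. Therefore $\crit(\cP)$ and $\|\widehat f_\cP-f\|_p^p$ are both at most $C(\|f-g\|_p^p+\cR+\pen(\cP))$. The second part of Lemma \ref{cell}, with Lemma \ref{unif}, gives $\pen(\cP)\le C(\|f-g\|_p^p+V(\cP)+\cR)$. This proves the theorem.\qed

\smallskip
For $p=\infty$, take the type 1 event constructed with $p=1$. Applied to singletons, \eqref{tree} gives $r_\nu\le CF\sqrt{\log n/M}$. The same comparison in supremum norm yields
\[
\|\widehat f-f\|_\infty\lesssim\|f-\Pi_\cP f\|_\infty+\max_{\nu\in\cP}F\sqrt{\log n/M}.
\]
Choose $F\asymp1$ and the regular partition with $2^{j(2\gamma+1)}\asymp m/\log n$. By Lemma \ref{besov}(i) the right side is $\lesssim v_n$, as required in Theorem \ref{upper}.

\subsection{Proof of Theorem \ref{approx}}\label{proof approx}
\subsubsection*{Preliminaries: a bisection scheme}
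Since $f\ge0$, we have $\|\Pi_Jf\|_J\le C_Rf_J$ for a constant $C_R$. To each dyadic $J$ of level $j\ge j_0$ we shall attach a label $(\ell,\iota)$ with $F\ge4C_Rf_J$, and a threshold $t$ depending only on $(j,\ell,\iota)$.

Bisect all intervals of level $j_0$, and then keep bisecting $J$ as long as $d_J>t$. In $\cP$, each final interval receives the label of its \emph{parent}. We check below that the process stops and produces cells with $F\le G_{\lmax}$. Then $\cP$ is adequate.

Intervals of level $j_0$ will have type 1 and $F\lesssim2^{j_0}$. Their halves contribute $\lesssim(2^{5j_0/2}\log n/m)^{p/2}$ to $V(\cP)$. As $s<R$, this is smaller than $m^{-p\alpha}\lesssim v_n^p$ by a power of $n$.

For $j>j_0$, consider the intervals of level $j$ to which a given label is attached, and the two quantities
\begin{equation}\label{two}
\#\{J\text{ bisected}\},\qquad\sum_{J\text{ final}}(d_J/t)^p .
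\end{equation}
Both are at most the number of these intervals. Both are also $\lesssim(2^{-j\gamma}/t)^\pi$, by Lemma \ref{besov}(i) and $\pi\le p$. The first controls $V(\cP)$ and the second controls $\|f-\Pi_\cP f\|_p^p$.

\subsubsection*{Completion of the proof of Theorem \ref{approx}}
$\bullet$ \textbf{Case (a).} Use one label of type 1 throughout, with $F\asymp1$ if $\gamma>0$ and $F\asymp\log n$ if $\gamma=0$. Take $t=F\sqrt{\log n/M}\asymp(2^jL/m)^{1/2}$. Bisection requires $2^{j(2\gamma+1)}\lesssim m/L$, and then $M\gtrsim\log^3n$. So we obtain cells. By the crude bound on $H_1$, the total is
\[
\lesssim\sum_{2^{j(2\gamma+1)}\lesssim m/L}2^{-js\pi}(2^jL/m)^{(p-\pi)/2}.
\]
The terms are proportional to $2^{j(p-\pi(2s+1))/2}$, and the last is of order $(L/m)^{p\alpha_*}$. The sum is therefore $\lesssim v_n^p$.

\smallskip\noindent$\bullet$ \textbf{Case (c).} Take $t=F/\sqrt M$, and for any label put
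\[
K=2^jF^{-1/\beta},\qquad N=KM,\qquad z=M^{1/2}K^{-s},\qquad w=\max(z,1/z).
\]
Then $(2^{-j\gamma}/t)^\pi=K^{\beta\pi}M^{\pi/2}=Kz^\pi$. By \eqref{ident}, $N\le m$ depends only on $(\ell,\iota)$ and is geometric in $\ell$. For a fixed label, $z$ is geometric in $j$.

For each type, the \emph{candidate} label of $J$ has the least $\ell$ such that $F\ge4C_Rf_J$ and the halves of $J$ satisfy \eqref{types}. The two candidates have
\[
F\asymp\max(1,f_J,G_j\log^4n)\qquad\text{and}\qquad F\asymp\max(\log^4n,f_J,G_j\log n).
\]
Attach the type 1 candidate if it has $N\ge\log^Dn$, and the type 2 candidate otherwise. Here $D$ is a large constant depending on $(s,\pi,p)$. In the second event both values of $F$ exceed a power of $n$, and the attached label has $N\le\log^{D'}n$ for a constant $D'$.

For both types $t\ge G_j\log n$, while $d_J\lesssim2^{j\beta}$. So every interval met by the process satisfies
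\begin{equation}\label{stop}
G_j\log n\lesssim2^{j\beta}.
\end{equation}
Thus the process stops, and $F\lesssim n^{\beta/(2-\beta)}\log^4n=o(G_{\lmax})$ because $\beta<1-1/R$. By minimality of $\ell$, each interval met is in one of three situations.
\begin{itemize}
\item $F\lesssim f_J$ or $F\asymp1$. Then $K\gtrsim1$. By Lemma \ref{besov}, or trivially if $F\asymp1$, these intervals number $\lesssim K$ and satisfy \eqref{profile}.
\item The type is 2 and $M\asymp1$. Then $K\gtrsim1$ by \eqref{stop}, so $Kz^\pi\lesssim K$.
\item The type is 1 and $M\asymp\log^2n$. Then $K\gtrsim\log^{D-2}n$, so $Kz^\pi\le K^\vartheta$ for $D$ large.
\end{itemize}
In all situations the quantities \eqref{two} are $\lesssim k_*:=K\min(1,z^\pi)$. For type 1, the bisected intervals satisfy \eqref{profile}, and hence so does any set $\cJ$ of their halves. Let $a=\min\{p/(2s+1),\pi-p/(2s+1)\}>0$. From \eqref{ident} and $M^{-1/2}=N^{-\alpha}z^{-1/(2s+1)}$ we obtain
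\begin{equation}\label{cost}
2^{-j}t^pk_*\le m_\iota^{-p\alpha_*}N^{p(\alpha_*-\alpha)}w^{-a}.
\end{equation}

For type 2 we have $|\cJ|,M\lesssim N$, so $H_2(\cJ)\lesssim k_*\log^{22p}(e+N)$. Summing \eqref{cost} over $j$, the contribution of this type is
\begin{equation}\label{sum2}
\lesssim m_2^{-p\alpha_*}\sum_{1\lesssim N\le\log^{D'}n}N^{p(\alpha_*-\alpha)}\log^{22p}(e+N),
\end{equation}
where $N$ runs over a geometric progression. In the spike zone this is $\lesssim m_2^{-p\alpha_*}=v_n^p$. In the dense zone it is $o(m^{-p\alpha})$. If $\alpha=\alpha_*$, it is $\lesssim m^{-p\alpha}(\log n)^{p\alpha_*/2}(\log\log n)^{22p+1}=o(v_n^p)$.

For type 1, \eqref{profile} shows that the $k$-th bracket in $H_1(\cJ)$ is
\[
\lesssim\log(e+K/k)+\min(1,K^\vartheta/k)\log n .
\]
Splitting the sum at $k=K^\vartheta\log n$, we find for any $\rho\in(0,1)$
\begin{align*}
H_1(\cJ)&\lesssim k_*\log^{p/2}(ew)+\min(k_*,K^\vartheta\log n)\log^{p/2}n\\
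&\lesssim k_*\big(\log^{p/2}(ew)+(K^\vartheta/k_*)^\rho\log^{1+p/2}n\big).
\end{align*}
Since $K^{1+2s}=Nz^{-2}$, we have $K^\vartheta/k_*\le w^{\pi+2}N^{-(1-\vartheta)/(1+2s)}$. Take $\rho=a/(2\pi+4)$ and then $D$ large. As $N\ge\log^Dn$, this gives
\begin{equation}\label{H1}
H_1(\cJ)\lesssim k_*w^{a/2}.
\end{equation}
By \eqref{cost}, type 1 contributes $\lesssim m^{-p\alpha_*}\sum_{1\le N\le m}N^{p(\alpha_*-\alpha)}$. This is of order $m^{-p\alpha}$, $m^{-p\alpha}\log n$ or $m^{-p\alpha_*}$ according as $\alpha<\alpha_*$, $\alpha=\alpha_*$ or $\alpha>\alpha_*$. In each case it is $\lesssim v_n^p$.

\smallskip\noindent$\bullet$ \textbf{Case (b).} Use one label of type 1 with $F\asymp1$, and $t=F/\sqrt M$. Bisection at a level $j>j_0$ requires $M\gtrsim2^{2j\gamma}$, which is a power of $n$. So we obtain cells. Put $K=2^j$ and define $N\asymp m$, $z$, $w$ and $k_*$ as above. The quantities \eqref{two} are $\lesssim k_*$, and \eqref{profile} holds with $\vartheta=0$. Hence \eqref{H1} holds. Also $2^{-j}t^pk_*\lesssim m^{-p\alpha}w^{-a}$. Summing over $j$ gives $m^{-p\alpha}$.\qed

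\subsection{Proof of Theorem \ref{lower}}\label{proof lower}
\subsubsection*{Preliminaries: a testing bound}
We use Fano's inequality in the following form. If $Q\ge2$ equally likely laws all have Kullback--Leibler divergence at most $\frac12\log Q$ from one reference law, then every test errs with probability at least $1/20$.

Fix a smooth nonzero $\psi$ with values in $[0,1]$ and support in $(0,1)$. Let $\psi_J$ be its affine copy on $J$. The covariance computation below is in the spirit of \cite{MS2}, localised to one interval.

\begin{lemma}\label{fano}
Let $f_0\ge0$ be deterministic. Let $S_1,S_2,\dots$ be finitely many disjoint sets, called sites, where $S_i$ is a union of $Q_i\ge2$ dyadic intervals of length $h_i\ge1/n$. Suppose that $f_0\ge F_i\ge y_i>0$ on $S_i$ and that
\begin{equation}\label{KL}
(y_i/F_i)^2\big(1+h_i\sqrt{nF_i}\big)\le c\log Q_i
\end{equation}
for a small absolute constant $c$. Choose one interval $J_i$ in each site, uniformly and independently of everything else, and let $f=f_0+\sum_iy_i\psi_{J_i}$. Then every estimator satisfies $\E\|\widehat f-f\|_p\gtrsim\|(y_ih_i^{1/p})_i\|_{\ell^p}$.
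\end{lemma}

\begin{proof}
Condition on the choices in all sites but one, and drop its index. We compare the laws with and without the bump $y\psi_J$.

Write $X$ as a sum of two independent Gaussian martingales, the first with variance rate $(F+y\psi_J)\I_J$, respectively $F\I_J$. The second has the same law under both hypotheses. It therefore suffices to consider the noisy values of the first martingale at the $k\le2nh$ grid points of $J$, together with its exact terminal value.

Let $\Gamma$ be the covariance matrix, at these $k+1$ times, of a Brownian motion started at the left endpoint of $J$. The two covariance matrices satisfy
\[
\Sigma_0=F\Gamma+\operatorname{diag}(1,\dots,1,0),\qquad0\le\Sigma_1-\Sigma_0\le y\Gamma .
\]
The divergence is at most $\frac14\sum\lambda_i^2$, where $\lambda_1\ge\lambda_2\ge\dots\ge0$ are the eigenvalues of $\Sigma_0^{-1}(\Sigma_1-\Sigma_0)$. Clearly $\lambda_i\le y/F$. The leading $k\times k$ block of $\Gamma$ is dominated by $n^{-1}(i\wedge i')_{i,i'}$, whose $i$-th eigenvalue is
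\[
\Big(4n\sin^2\frac{(2i-1)\pi}{4k+2}\Big)^{-1}\le\frac{Cnh^2}{i^2}.
\]
(In this formula alone, $\pi$ is the usual constant.) The min-max principle, applied to vectors with last coordinate zero, gives $\lambda_{i+1}\le Cynh^2/i^2$. So the divergence is at most $C(y/F)^2(1+h\sqrt{nF})\le\frac12\log Q$.

Decode $J_i$ from $\widehat f$ by minimum distance in $L^p(S_i)$. An error has probability at least $1/20$ and forces $\|\widehat f-f\|_{L^p(S_i)}\gtrsim y_ih_i^{1/p}$. This settles $p=\infty$. For $p<\infty$, let $u\in[0,1]$ be the share of $\sum y_i^ph_i$ carried by the wrongly decoded sites. Then $\E u^{1/p}\ge\E u\ge1/20$.
\end{proof}

Let $\varphi$ be smooth on $[0,\infty)$ with $\I_{[0,1]}\le\varphi\le\I_{[0,2]}$, and set
\[
f_0(t)=c_0\sum_{0\le k\le\log_2n}2^{-k\gamma}\varphi(2^kt).
\]
A sum $\sum_Jy_J\psi_J$ over level $j$ has $r$-th modulus of smoothness $\lesssim\min(1,2^jt)^r2^{-j/\pi}\|y\|_{\ell^\pi}$. The terms of $f_0$ obey the same bound. Summing over levels shows that $f_0+\sum_Jy_J\psi_J\in\cB$, provided $c_0$ is small and, at every level $j$, $\|y\|_{\ell^\pi}$ is at most a small multiple of $2^{-j\gamma}$. Below, $c_1>0$ is a sufficiently small constant and all lengths of bumps are dyadic.

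\subsubsection*{Completion of the proof of Theorem \ref{lower}}
$\bullet$ \textbf{The dense bound.} Fill $(0,1]$ with sites made of two intervals of length $h\asymp m^{-1/(2s+1)}$. Take $F=c_0$ and $y=c_1h^s$. Lemma \ref{fano} gives the bound $m^{-\alpha}$.

\smallskip\noindent$\bullet$ \textbf{The case $\gamma\ge0$, $\alpha\ge\alpha_*$.} Fix a small $\rho>0$. On $[0,n^{-\rho}]$ we have $f_0\ge F$, where $F\asymp1$ if $\gamma>0$ and $F\asymp\log n$ if $\gamma=0$. Thus $F^{3/2}\log n\asymp L$. Let $t_j=(2^jL/m)^{1/2}$ and $2^{j_*(2\gamma+1)}\asymp m/L$.

For each $j$ with $j_*-\rho\log_2n\le j\le j_*$, take $\lceil(2^{-j\gamma}/t_j)^\pi\rceil$ sites, each made of $\lceil n^\rho\rceil$ intervals of level $j$, and put $y=c_1t_j$. For $p=\infty$, take just one site, at level $j_*$. The total length of the sites is $2^{-j_*}n^{O(\rho)}$, so they fit into $[0,n^{-\rho}]$. The left side of \eqref{KL} is $\lesssim c_1^2LF^{-3/2}\asymp c_1^2\log n$.

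For $p=\infty$ the lemma gives $t_{j_*}\asymp v_n$. For $p<\infty$ it gives the $p$-th root of $\sum_j2^{-js\pi}t_j^{p-\pi}$. The last term is of order $(L/m)^{p\alpha_*}$. If $\alpha=\alpha_*$, all terms are equal and their number is $\asymp\log n$. In both cases we obtain $v_n$.

\smallskip\noindent$\bullet$ \textbf{The case $\gamma<0$: bumps on a singularity.} Let $N_k=m2^{-k(1-\beta/2)}$, and consider all $k\ge0$ for which $N_k$ exceeds a large constant. On $(2^{-k-1},2^{-k}]$ we have $f_0\ge F=c_02^{k\beta}$. Fill this interval with sites made of two intervals of length $h_k$, where
\[
h_k\asymp2^{-k}N_k^{-1/(2s+1)},\qquad y_k=c_12^{k\beta}N_k^{-\alpha}.
\]
Then $h_k\ge1/n$, since $\beta<1$, and \eqref{KL} holds. The heights belonging to one $k$ have $\ell^\pi$-norm $\asymp c_1h_k^\gamma$. The $h_k$ decay geometrically up to rounding, so each level serves boundedly many $k$. Hence $f\in\cB$. Lemma \ref{fano} gives the $p$-th root of
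\[
\sum_k2^{-k}y_k^p\asymp m^{-p\alpha_*}\sum_kN_k^{p(\alpha_*-\alpha)}.
\]
This is $v_n$ if $\alpha=\alpha_*$, and $m^{-\alpha_*}$ in the spike zone.

\smallskip\noindent$\bullet$ \textbf{The spike zone: a hidden spike.} Let $nh^{2-\beta}=\log n$, $F=c_1h^{-\beta}$ and $Q=\lfloor1/(2h)\rfloor$. Draw $q$ uniformly from $\{0,\dots,Q-1\}$ at time zero and put $t_q=2qh$. Let $B$ and $B'$ be independent Brownian motions, independent of $q$. Let $\tau$ be the first $t\in[t_q+h,t_q+2h]$ with $B_t=B_{t_q}$, and $\tau=t_q+2h$ if there is none. Set
\[
X_t=\sqrt{c_0}\,B_t'+\sqrt F\,(B_{t\wedge\tau}-B_{t\wedge t_q}).
\]
By L\'evy's theorem this is a model \eqref{model} with $f=c_0+F\I_{[t_q,\tau)}$. The step function has modulus of smoothness $\lesssim F\min(t,h)^{1/\pi}$. As $s<1/\pi$ and $Fh^\beta=c_1$, we get $f\in\cB$.

Let $E$ be the event that $B_\tau=B_{t_q}$ and $|B_t-B_{t_q}|\le\sqrt h$ on $[t_q,t_q+2h]$. By scaling, $E$ is independent of $q$ and its probability is a positive absolute constant. Let $\PP_0$ be the law of the data when $f=c_0$. It is Gaussian, with covariance at least the identity.

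On $E$, and given $(q,B)$, the data have the law $\PP_0$ shifted by a vector of squared norm at most $3nh\cdot Fh=3c_1\log n$. By convexity, their law given $q$ and $E$ has divergence at most $\frac32c_1\log n\le\frac12\log Q$ from $\PP_0$.

Let $\widehat q$ maximise the $L^p$-norm of $\widehat f-c_0$ over the intervals $[t_k,t_k+2h]$. If $\widehat q\ne q$, comparing the errors on these two intervals gives $\|\widehat f-f\|_p\ge Fh^{1/p}/2$. By Fano's inequality under $\PP[\,\cdot\,|E]$,
\[
\E\|\widehat f-f\|_p\gtrsim h^{1/p-\beta}=(\log n/n)^{(1/p-\beta)/(2-\beta)}=v_n .
\]
This proves the theorem.\qed

\smallskip
If $\gamma\le-1/p$, the last construction with $1/p$ in place of $\beta$ stays in $\cB$ and gives a constant lower bound. This proves Remark \ref{sharp}.

\subsection{Proof of Theorem \ref{determ}}
Except for the hidden spike, the priors in Section \ref{proof lower} are supported on deterministic functions. So they give the lower bounds. Outside the spike zone, the upper bound is Theorem \ref{upper}. It remains to attain $m^{-\alpha_*}$ in the spike zone. Fix $R$ large and reduce to case (c). Constants may now depend on $\cB$.

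\subsubsection*{Preliminaries: locating spikes from price moves}
Let $2^{j_*}\asymp n^{1/(2-\beta)}$, so that $G_{j_*}\asymp2^{j_*\beta}$, and put $u_j=j_*-j+1$. For $J$ of level $j$ not touching $\{0,1\}$, let $B_J$ be $|J|^{-1/2}$ times the difference between the means of $Z$ over the two neighbours of $J$. It is centred Gaussian. Its variance is at least $f_J$, and at most a constant times the sum of $G_j$ and the means of $f$ on $J$ and its neighbours.

Declare all intervals of level $j_0$ \emph{certified}. An interval $J$ of level $j\in(j_0,j_*)$ is certified if its parent is, and if it touches $\{0,1\}$ or passes the test $|B_J|\ge u_j\sqrt{G_j}$. No finer interval is certified. The ancestor of $J$ at level $i$ has mean at least $2^{i-j}f_J$. Bounding Gaussian densities, we get for $j_0\le j<j_*$
\begin{equation}\label{miss}
\PP[J\text{ is not certified}]\lesssim\sum_{i\le j}u_i\big(2^{j-i}G_i/f_J\big)^{1/2}\lesssim u_j(G_j/f_J)^{1/2}.
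\end{equation}

Call $J$ \emph{active} if $j=j_0$, if it touches $\{0,1\}$, or if the mean of $f$ on $J$ or on a neighbour exceeds $G_j$. This notion is deterministic. By Lemma \ref{besov}(ii), at most $2^{Cu_j}$ intervals of level $j$ are active. An inactive interval passes the test with probability at most $2e^{-cu_j^2}$.

Let $U$ be the largest $u_j$ for which some inactive interval of level $j$ with an active parent passes the test, and $U=0$ if there is none. Then $\PP[U>x]\lesssim e^{-cx^2}$. On $\{U\le x\}$, induction shows that all certified intervals with $u_i>x$ are active. So, for $x\ge u_j$, the halves of level $j$ of certified intervals lie on $\{U\le x\}$ in a deterministic set of at most $2^{Cx}$ intervals.

\subsubsection*{Completion of the proof of Theorem \ref{determ}}
We apply the rule \eqref{crit} with a single new type of cell. Here $J$ is a half of a certified interval, $F=G_\ell\ge1$ and $M\ge2R$. The weight is $H(\cJ)=|\cJ|(u_j^{14}\log^2M)^p$. Partitions may use only labels $\ell\le j_*+C$, while $x_\nu$ still involves all $\ell'\le\lmax$. Lemmas \ref{block} and \ref{cell} apply unchanged.

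\smallskip\noindent$\bullet$ \textbf{The stochastic term.} Lemma \ref{block} with $\lambda=c/(T\sqrt M)$ gives, for any fixed $(J,\ell)$ and $x\ge1$,
\[
\PP[\xi_\nu>x\log^2M]\lesssim M^{-cx}.
\]
Let $\zeta_j$ be the maximum of $\xi_\nu/\log^2M$ over the cells of level $j$, with any $\ell\le\lmax$. For $x\ge u_j$,
\[
\PP[\zeta_j>x^2]\lesssim\PP[U>x]+2^{Cx}e^{-cx^2}\lesssim e^{-c'x^2}.
\]
As for \eqref{r2}, $r_\nu\le CFM^{-1/2}(\log^2M)(1+\zeta_j)^7$. This is covered by $H$ when $\zeta_j\le u_j^2$. Level $j$ has at most $2^{C(u_j+U)}$ cells that may be used, each with $2^{-j}F^p\lesssim2^{u_j}m^{-p\alpha_*}$. So the inequality of Lemma \ref{unif} holds on $\Omega^0$ with
\[
\cR=Cm^{-p\alpha_*}\sum_j2^{C(u_j+U)}(1+\zeta_j)^{7p}\I_{\{\zeta_j>u_j^2\}}.
\]
By Cauchy--Schwarz, $\E\cR\lesssim m^{-p\alpha_*}\sum_j2^{Cu_j}e^{-cu_j^2}\lesssim m^{-p\alpha_*}$. The oracle inequality follows as before, since its proof is pathwise.

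\smallskip\noindent$\bullet$ \textbf{The approximation term.} Run the scheme of Section \ref{proof approx} with $t=F/\sqrt M$ and the least admissible labels, but bisect only certified intervals. Then $F\asymp\max(1,f_J,G_j)\lesssim2^{j\beta}$, because $j\le j_*$. So $\ell\le j_*+C$ and $K\gtrsim1$, and the argument given for type 2 applies with $m_\iota=m$. Moreover $u_j\lesssim\log(e+N)$. As in \eqref{sum2}, $V(\cP)$ and the error on the final intervals with $d_J\le t$ are together
\[
\lesssim m^{-p\alpha_*}\sum_{N\gtrsim1}N^{p(\alpha_*-\alpha)}\log^{16p}(e+N)\lesssim m^{-p\alpha_*}.
\]

The other final intervals are not certified, and neither are their descendants. On their union, expand $f-\Pi_\cP f$ into the differences between the projections on the halves of $J$ and the projection on $J$. Such a difference has supremum norm $y_J\lesssim\min(f_J,d_J)$. By Minkowski's inequality, the $L^p(dt\otimes\PP)$-norm of the error on this union is at most $\sum_jE_j^{1/p}$, where
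\[
E_j=2^{-j}\sum_{|J|=2^{-j}}y_J^p\,\PP[J\text{ is not certified}].
\]
For $j\ge j_*$, Lemma \ref{besov}(i) gives $E_j\lesssim2^{-j(1-p\beta)}$. For $j<j_*$, let $\rho=\min(1/2,p-\pi)$. By \eqref{miss}, the probability is $\lesssim u_j(G_j/y_J)^\rho$. Since $p-\rho\ge\pi$,
\[
E_j\lesssim u_j2^{-j}G_j^\rho2^{j\beta(p-\rho)}\asymp m^{-p\alpha_*}u_j2^{-u_j\{\rho(2-\beta)-(1-p\beta)\}}.
\]
The expression in braces is positive. For $\rho=1/2$ this follows from $p\ge1$. For $\rho=p-\pi$ it amounts to $p/\pi>1+s/2$. This holds in the spike zone, where \eqref{zone} and $p\beta<1$ give $p/\pi>2s+1-3s/2$. Hence $\sum_jE_j^{1/p}\lesssim m^{-\alpha_*}$, and the theorem is proved.\qed

\end{document}
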